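\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\cS{\mathcal S}

\begin{document}

\title[A resolvent proof of the formula for the loop polynomials]
{A resolvent proof of the Schr\"oder tree formula for the Quantum Symmetric Simple Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The loop polynomials of the Quantum Symmetric Simple Exclusion Process (QSSEP) are defined by a system of equations due to Bernard and Jin. Biane proved that they are signed sums over Schr\"oder trees, and that they are free cumulants of indicator functions. I give a short proof of both results, including the existence and uniqueness of the polynomials. Decomposing a tree at its root shows that the sum over trees is the primitive of a coefficient of a resolvent, and the equations of Bernard and Jin can be read off from this. Only elementary operations on formal series are needed.
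\end{abstract}

\maketitle

\section{Introduction}
In the exclusion process, particles jump between neighbouring sites of a lattice, with at most one particle on each site. In the quantum symmetric version the jump amplitudes are Brownian and the stationary state is itself random. Bernard and Jin \cite{BJ} described the fluctuations of this state, on a long chain, by means of {\sl loop polynomials} $Q_\sigma(x_1,\ldots,x_n)$, one for each circular permutation $\sigma$ of $1,\ldots,n$. For instance
$$Q_1=x_1,\qquad Q_{12}=x_1(1-x_2),\qquad Q_{123}=x_1(1-2x_2)(1-x_3).$$
These polynomials are specified by an overdetermined system of equations, which has at most one solution \cite{BJ}. Biane \cite[Theorems 5.1 and 6.1]{B} proved that the solution exists, that it is a signed sum over prime Schr\"oder trees, and that it is a free cumulant of commuting random variables.

His proof of the tree formula has several ingredients. To see that the sum does not depend on the starting point of the cycle, he groups the trees according to a non-crossing partition and counts each group through the Kreweras complement, using a bijection of \cite{JMNT}. He then checks the equations by grafting and cutting trees, and concludes by the uniqueness theorem of \cite{BJ}. The free cumulants are recognized from the M\"obius function of the lattice of non-crossing partitions. He also sketches a direct verification of the equations on the M\"obius expansion. Hruza and Bernard \cite{HB} later reached the cumulant formula from the evolution equations of the process, by resumming correlation functions over non-crossing partitions (see also \cite[Section 3]{BB}). On both of these routes the trees still have to be recovered from \cite{JMNT}.

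In this paper I replace these arguments by one computation. If $S$ is the noncommutative generating series of the trees and $X(u)=\sum_j1_{u\leq x_j}z_j$, then the resolvent $R(u)=(S^{-1}-X(u))^{-1}$ satisfies $\int_0^1R(u)\,du=1$. It follows that the sum over prime trees, for the cycle listed either as $wk$ or as $kw$, equals
$$\int_0^{x_k}R_w(u)\,du,$$
where $R_w$ is the coefficient of the word $w$ in $R$. This gives the cyclic invariance and the boundary conditions at once, and the remaining equations express the jump of $R$ at the points $x_j$. The proof uses no Kreweras complement, M\"obius function or bijection, and it does not rely on any result of the papers cited.

Several of the ideas have antecedents. The equation for $S$, and the fact that prime trees and free cumulants are obtained by inverting $S$, are found in operadic form in the work of Josuat-Verg\`es, Menous, Novelli and Thibon \cite[Section 4.2]{JMNT}. The identity $\int R=1$ is a form of Voiculescu's relation between the Cauchy transform and the $R$-transform \cite{V}; with commuting variables it is applied to the exclusion process in \cite{BBBH}. The jump of the resolvent takes the place of Biane's cutting of a tree in two. What I believe to be new is the integral formula above and the derivation of all the equations from it.

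Section 2 says briefly where the problem comes from. Section 3 contains the equations and the proof of uniqueness, and section 4 the combinatorial definitions. The tree formula is proved in section 5 and the cumulant formula in section 6.

\section{The model}
The QSSEP describes fermions on a chain of $N$ sites, placed between an empty and a full reservoir. Let $\rho$ be its stationary density matrix, which is random, and let $G_{ij}=Tr(c_j^\dagger c_i\rho)$, where $c_j^\dagger$ and $c_i$ are the creation and annihilation operators. Choose $n$ sites, with rescaled positions $x_1<\ldots<x_n$ in $[0,1]$, and join them into a loop in the order given by $\sigma$. The joint cumulant of the $n$ entries of $G$ along this loop is expected to behave as $N^{1-n}Q_\sigma(x_1,\ldots,x_n)$. The equations of the next section are derived in \cite{BJ} from stationarity, under a locality hypothesis. As in \cite{B}, the theorems below concern the solution of these equations and make no claim about the limit $N\to\infty$.

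\section{Characterization of the loop polynomials}
A cycle will be written as the word of its successive elements, which is determined up to rotation. Let $\partial_i=\partial/\partial x_i$, and let $s_i$ be the transposition of $i$ and $i+1$. It acts on polynomials by exchanging $x_i$ and $x_{i+1}$. For $1\leq i<n$, a circular permutation of $1,\ldots,n$ can be written as $\sigma=a\,(i+1)\,b\,i$, where the words $a,b$ may be empty. Then
$$s_i\sigma s_i=a\,i\,b\,(i+1),$$
and $s_i\sigma$ is the product of the two disjoint cycles $\sigma^-=a\,i$ and $\sigma^+=b\,(i+1)$. The polynomial attached to a cycle on a subset of $\{1,\ldots,n\}$ is obtained by renumbering this subset, and the corresponding variables, in increasing order.

\begin{definition}\label{loop}
A family of loop polynomials consists of polynomials $Q_\sigma(x_1,\ldots,x_n)$, for all $n\geq1$ and all circular permutations $\sigma$ of $1,\ldots,n$, such that:
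\begin{enumerate}
\item $Q_\sigma$ has degree at most one in each variable.
\item $Q_1=x_1$ and $Q_{12}=x_1(1-x_2)$.
\item (Boundary.) If $n\geq2$, then $Q_\sigma$ is $x_1(1-x_n)$ times a polynomial in $x_2,\ldots,x_{n-1}$.
\item (Continuity.) If $1\leq i<n$, then $Q_\sigma=Q_{s_i\sigma s_i}$ on the hyperplane $x_i=x_{i+1}$.
\item (Exchange.) On the same hyperplane,
$$(\partial_i-\partial_{i+1})(Q_\sigma+Q_{s_i\sigma s_i})=2\Delta,\qquad\text{where }\Delta=\partial_iQ_{\sigma^-}\,\partial_{i+1}Q_{\sigma^+}.$$
\end{enumerate}
\end{definition}

The last two conditions can be merged. Assume (1), so that $\Delta$ involves neither $x_i$ nor $x_{i+1}$. Write $Q_\sigma=A+Bx_i+Cx_{i+1}+Dx_ix_{i+1}$, and use primes for the coefficients of $Q_{s_i\sigma s_i}$. Condition (4) reads $A=A'$, $D=D'$, $B-C'=B'-C$, and (5) reads $(B-C')+(B'-C)=2\Delta$. Together they are therefore equivalent to
\begin{equation}\label{E}
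Q_\sigma-s_iQ_{s_i\sigma s_i}=(x_i-x_{i+1})\,\Delta.
\end{equation}

Bernard and Jin obtain uniqueness from a recursion which carries the boundary condition along the chain. Applied to the difference of two solutions, this idea takes a few lines.

\begin{lemma}\label{unique}
There is at most one family of loop polynomials.
\end{lemma}
\begin{proof}
Suppose that two families agree on cycles of length less than $n$, where $n\geq2$, and let $E_\sigma$ be their difference on cycles of length $n$. They have the same $\Delta$, so $E_\sigma=s_iE_{s_i\sigma s_i}$ by (\ref{E}). Hence, if $x_i$ divides all the $E_\sigma$, so does $x_{i+1}$. By (3), $x_1$ divides them all, and therefore $x_n$ does. But $1-x_n$ divides them too, and their degree in $x_n$ is at most one. Thus $E_\sigma=0$.
\end{proof}

\section{Some combinatorial objects}
\subsection{Words and series}
We use formal series $H=\sum_wH_wz_{w_1}\cdots z_{w_m}$ with real coefficients in noncommuting variables $z_1,\ldots,z_n$. The sum is over all words $w=w_1\ldots w_m$ in the letters $1,\ldots,n$, including the empty word. A series with constant term $1$ is invertible. Series depending on a parameter are integrated coefficient by coefficient.

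\subsection{Non-crossing partitions and free cumulants}
A partition of $\{1,\ldots,m\}$ is {\sl non-crossing} if no two distinct parts contain, respectively, elements $p,r$ and $q,s$ with $p<q<r<s$. Let $\varphi$ be a linear form on a unital algebra, with $\varphi(1)=1$. Its {\sl free cumulants} $\kappa_m$ are determined recursively by
\begin{equation}\label{mc}
\varphi(a_1\cdots a_m)=\sum_{\pi}\ \prod_{\{j_1<\ldots<j_r\}\in\pi}\kappa_r(a_{j_1},\ldots,a_{j_r}),
\end{equation}
where $\pi$ runs over the non-crossing partitions of $\{1,\ldots,m\}$, see \cite{NS}. They are needed only in section 6.

\subsection{Schr\"oder trees}
A {\sl Schr\"oder tree} is either a single leaf, or a root carrying a sequence $t_0,\ldots,t_r$ of Schr\"oder trees, with $r\geq1$. In the second case the $r$ gaps between consecutive subtrees are the {\sl corners} of the root, and the tree is {\sl prime} if $t_r$ is a leaf. The set of prime trees with $m$ leaves is denoted by $p\cS_m$.

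A {\sl labelled tree} has a letter in each corner of each internal vertex, repetitions being allowed. Its {\sl word} is read from left to right. Thus a leaf has the empty word, and if the corners of the root are labelled $j_1,\ldots,j_r$ then
$$w(t)=w(t_0)\,j_1\,w(t_1)\ldots j_r\,w(t_r).$$
A tree with $m+1$ leaves has a word of length $m$. Here are the two prime trees with word $12$.
$$
\begin{tikzpicture}[scale=.7]
\draw (0,0)--(-1.6,1.6) (0,0)--(0,1.6) (0,0)--(1.6,1.6);
\draw (6,0)--(4.4,1.6) (5.2,.8)--(6,1.6) (6,0)--(7.6,1.6);
\foreach \p in {(0,0),(6,0),(5.2,.8)} \fill \p circle (.12);
\foreach \x in {-1.6,0,1.6,4.4,6,7.6} \draw[fill=white] (\x,1.6) circle (.12);
\node at (-.45,1.1) {$1$};\node at (.45,1.1) {$2$};
\node at (5.2,1.4) {$1$};\node at (6.1,.8) {$2$};
\end{tikzpicture}
$$

\section{The formula}
Let $\sigma$ be a circular permutation of $1,\ldots,n$ and let $1\leq k\leq n$. Label $t\in p\cS_{n+1}$ so that its word is $\sigma(k)\sigma^2(k)\ldots\sigma^{n-1}(k)k$, and put
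$$x^{t,k,\sigma}=\prod_v(-x_{i(v)}),$$
where $v$ runs over the internal vertices and $i(v)$ is the least label in a corner of $v$. For $\sigma=12$ and $k=2$, the two trees above give $-x_1$ and $x_1x_2$.

\begin{theorem}[Biane]\label{Th}
There is a unique family of loop polynomials, and for every $k$
\begin{equation}\label{formula}
Q_\sigma(x_1,\ldots,x_n)=-\sum_{t\in p\cS_{n+1}}x^{t,k,\sigma}.
\end{equation}
\end{theorem}
\begin{proof}
Take $x_1,\ldots,x_n\in[0,1]$, in any order. Give an internal vertex of a labelled tree the weight $-\min(x_{j_1},\ldots,x_{j_r})$, where $j_1,\ldots,j_r$ label its corners, and give the tree the product of these weights. Let $S_w$ be the total weight of the trees with word $w$, and $-T_w$ that of the prime ones. Both depend only on the sequence of numbers $x_{w_1},\ldots,x_{w_m}$. When $x_1\leq\ldots\leq x_n$, the right hand side of (\ref{formula}) is $T_w$ for $w=\sigma(k)\ldots\sigma^{n-1}(k)k$.

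Let $S$ and $T$ be the series with these coefficients. For $u\in[0,1]$ put
$$X(u)=\sum_{j=1}^n1_{u\leq x_j}z_j,\qquad R(u)=\sum_{r\geq0}(SX(u))^rS=(S^{-1}-X(u))^{-1}.$$
Since $\min(x_{j_1},\ldots,x_{j_r})=\int_0^11_{u\leq x_{j_1}}\cdots1_{u\leq x_{j_r}}du$, the decomposition of a tree at its root gives
$$S=1-\sum_{r\geq1}\int_0^1(SX)^rS\,du,\qquad T=\sum_{r\geq1}\int_0^1(SX)^r\,du.$$
The first equation says that $\int_0^1R\,du=1$, and the second that $T=\int_0^1RX\,du$. As $RX=RS^{-1}-1$ and $XR=S^{-1}R-1$, we get
\begin{equation}\label{res}
\int_0^1R\,du=1,\qquad T=\int_0^1RX\,du=S^{-1}-1=\int_0^1XR\,du.
\end{equation}
Taking coefficients, for every word $w$ and every letter $k$,
\begin{equation}\label{key}
T_{wk}=\int_0^{x_k}R_w(u)\,du=T_{kw}.
\end{equation}

In particular $T_w$ is invariant under rotation of $w$, so the polynomial on the right of (\ref{formula}) does not depend on $k$. Call it $F_\sigma$. By Lemma \ref{unique} it remains to check that the $F_\sigma$ satisfy Definition \ref{loop}. Conditions (1) and (2) are clear from the trees. For $n\geq2$, (\ref{key}) with $k=1$ shows that $F_\sigma$ vanishes at $x_1=0$. With $k=n$ it shows that $F_\sigma$ vanishes at $x_n=1$, because $\int_0^1R_w\,du=0$ for a nonempty word $w$. In view of (1), this is (3).

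Finally we prove (\ref{E}). Write $\sigma=wi$ with $w=a\,(i+1)\,b$. Take $0=x_0<x_1<\ldots<x_n<x_{n+1}=1$ and let $J$ be the open interval $(x_{i-1},x_{i+2})$. A coefficient $R_c(u)$ involves only the $x_j$ for which $j$ is a letter of $c$, and it is constant on any interval containing none of them. Thus $R_a$ and $R_b$ are constant on $J$, while $R_w$ does not depend on $x_i$ and can jump in $J$ only at $x_{i+1}$. The coefficient of $w$ in the resolvent identity
$$R(u)-R(v)=R(u)\bigl(X(u)-X(v)\bigr)R(v)$$
gives the size of the jump:
$$R_w(u)-R_w(v)=R_aR_b\qquad\text{for $u<x_{i+1}<v$ in $J$.}$$
Now let $x_i$ move through $J$. By (\ref{key}), the graph of $x_i\mapsto T_{wi}$ is a broken line whose slope drops by $R_aR_b$ at $x_{i+1}$. To the left of this point $T_{wi}=F_\sigma$. To the right, the variables are in increasing order once the names $i$ and $i+1$ are exchanged, so $T_{wi}=s_iF_{s_i\sigma s_i}$. Both polynomials are affine in $x_i$, hence
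$$F_\sigma-s_iF_{s_i\sigma s_i}=(x_i-x_{i+1})R_aR_b.$$
By (\ref{key}) again, $R_a=\partial_iT_{ai}=\partial_iF_{\sigma^-}$ and $R_b=\partial_{i+1}T_{b(i+1)}=\partial_{i+1}F_{\sigma^+}$. So (\ref{E}) holds on a nonempty open set, and therefore identically.
\end{proof}

The degree of $Q_\sigma$ in each variable is exactly one, since the binary prime trees all contribute $x_1\cdots x_n$ with the same sign. As an example of (\ref{key}), let $x_1\leq x_2\leq x_3$. Then $S_1=-x_1$, $S_2=-x_2$ and $S_{12}=-x_1+2x_1x_2$, so that
$$R_{12}(u)=-x_1+2x_1x_2+(1-x_2)1_{u\leq x_1}-x_11_{u\leq x_2}.$$
The integral from $0$ to $x_3$ is $x_1(1-2x_2)(1-x_3)=Q_{123}$.

\section{The loop polynomials as free cumulants}
Let $\varphi$ be the Lebesgue integral on the algebra of bounded measurable functions on $[0,1]$, and let $\Pi_x=1_{[0,x]}$.

\begin{theorem}[Biane]\label{Th2}
If $0\leq x_1\leq\ldots\leq x_n\leq1$ then, for every $k$,
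$$Q_\sigma(x_1,\ldots,x_n)=\kappa_n(\Pi_{x_{\sigma(k)}},\ldots,\Pi_{x_{\sigma^{n-1}(k)}},\Pi_{x_k}).$$
\end{theorem}
\begin{proof}
Let $M$ and $K$ be the series with coefficients
$$M_w=\varphi(\Pi_{x_{w_1}}\cdots\Pi_{x_{w_m}}),\qquad K_w=\kappa_m(\Pi_{x_{w_1}},\ldots,\Pi_{x_{w_m}})$$
and constant terms $1$ and $0$ respectively. Thus $M=\int_0^1\sum_{r\geq0}X^r\,du$. A non-crossing partition consists of the part containing $1$, together with an arbitrary non-crossing partition of the gap which follows each element of that part. Hence (\ref{mc}) takes the familiar form \cite[Lecture 16]{NS}
$$M=1+K(z_1M,\ldots,z_nM).$$
Substitute $z_jS$ for each $z_j$ in this identity. By (\ref{res}), the series $M$ becomes
$$\int_0^1\sum_{r\geq0}(XS)^r\,du=S^{-1}\int_0^1R\,du=S^{-1},$$
so $z_jM$ becomes $z_j$. We obtain $S^{-1}=1+K$, that is $K=T$, and Theorem \ref{Th} concludes the proof.
\end{proof}

\begin{thebibliography}{BBBH}
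\bibitem[BB]{BB} G. Barraquand and D. Bernard, {\it Introduction to quantum exclusion processes}, arXiv:2507.01570.

\bibitem[BBBH]{BBBH} M. Bauer, D. Bernard, P. Biane and L. Hruza, {\it Bernoulli variables, classical exclusion processes and free probability}, Ann. Henri Poincar\'e {\bf 25} (2024), 125--172.

\bibitem[BJ]{BJ} D. Bernard and T. Jin, {\it Solution to the quantum symmetric simple exclusion process: the continuous case}, Comm. Math. Phys. {\bf 384} (2021), 1141--1185; arXiv:2006.12222.

\bibitem[B]{B} P. Biane, {\it Combinatorics of the quantum symmetric simple exclusion process, associahedra and free cumulants}, Ann. Inst. Henri Poincar\'e Comb. Phys. Interact.; arXiv:2111.12403.

\bibitem[HB]{HB} L. Hruza and D. Bernard, {\it Coherent fluctuations in noisy mesoscopic systems, the open quantum SSEP, and free probability}, Phys. Rev. X {\bf 13} (2023), 011045; arXiv:2204.11680.

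\bibitem[JMNT]{JMNT} M. Josuat-Verg\`es, F. Menous, J.-C. Novelli and J.-Y. Thibon, {\it Free cumulants, Schr\"oder trees, and operads}, Adv. in Appl. Math. {\bf 88} (2017), 92--119; arXiv:1604.04759.

\bibitem[NS]{NS} A. Nica and R. Speicher, {\it Lectures on the combinatorics of free probability}, London Math. Soc. Lecture Note Ser. 335, Cambridge University Press, 2006.

\bibitem[V]{V} D. Voiculescu, {\it Addition of certain non-commuting random variables}, J. Funct. Anal. {\bf 66} (1986), 323--346.
\end{thebibliography}

\end{document}
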